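\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\bLambda}{\boldsymbol{\Lambda}}

\begin{document}

\title{An Az\'ema--Yor theorem for general Markov and Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal stopping of a running maximum has been studied for one-dimensional diffusions and for spectrally negative L\'evy and Markov additive processes; see e.g.\ \cite{SS, P98, AKP, KO, CKV}. The rules that appear there are modelled on the Az\'ema--Yor embedding \cite{AY}, which makes the maximum of a Brownian motion as large as possible when the law of the stopped position is prescribed. In this article, we prove the Az\'ema--Yor theorem for the running maximum of any continuous function of a c\`adl\`ag strong Markov process, with arbitrary jumps and on any Polish space. Our hypotheses hold automatically under discounting or transience. The optimal rule stops when the maximum reaches a barrier that depends on the current state, and the sharp bound on the law of the maximum is given by an obstacle problem.

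This follows from a theorem on order-preserving flows driven by a Markov additive process with a general modulator: every attainable law is embedded by a barrier rule, and barrier rules are exactly those which minimise all increasing running costs at once. The embeddings of Root and Rost and the inverse first-passage problem are further special cases. We illustrate the solution with multidimensional Brownian motion and, by means of scale matrices, with spectrally negative Markov additive processes.

\smallskip
\noindent MSC Classification: 60G40, 60J45

\smallskip
\noindent Key words: Optimal stopping, Skorokhod embedding, running maximum, Markov additive processes, scale matrices.
\end{abstract}

\section{Introduction}

This article concerns the stopping of a Markov process so as to make its running maximum as large as possible, when the law of the stopped position has been fixed in advance. We ask nothing of the dimension or of the jumps, and we first set out what is assumed.

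\bigskip

Let $E$ be a Polish space and $d\geq 0$ an integer. Let $\Omega$ be the Skorokhod space of c\`adl\`ag paths $\omega=(\xi,Z)$ in $\RR^d\times E$ with $\xi_0=0$. It carries the right-continuous natural filtration $(\mathcal F_t,t\ge0)$ and the shifts $\theta_s(\xi,Z)=(\xi_{s+\cdot}-\xi_s,Z_{s+\cdot})$. We are given laws $\PP_z$, Borel in $z\in E$, such that $\PP_z(Z_0=z)=1$ and
\begin{equation}\label{MAP}
\EE_z[F\circ\theta_\sigma\,|\,\mathcal F_\sigma]=\EE_{Z_\sigma}[F]\qquad\text{on }\{\sigma<\infty\},
\end{equation}
for all stopping times $\sigma$ and bounded Borel $F$. Thus $(\xi,Z)$ is a {\it Markov additive process} (MAP) with ordinator $\xi$ and modulator $Z$. When $d=0$, the process $Z$ is an arbitrary c\`adl\`ag strong Markov process. In particular, a Markov modulated L\'evy process $(X,J)$ fits in two ways: we may take $(\xi,Z)=(X-X_0,J)$, or we may take $Z=(X,J)$.

\bigskip

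By a {\it monotone flow} we mean a Borel map $(t,\omega,m)\mapsto\Phi_t(\omega,m)$ from $[0,\infty)\times\Omega\times\RR$ to $\RR$ which is right-continuous in $t$, is non-decreasing in $m$, depends only on the path up to time $t$, and satisfies
\[
\Phi_{s+t}(\omega,m)=\Phi_t(\theta_s\omega,\Phi_s(\omega,m)),\qquad s,t\geq 0.
\]
We usually suppress $\omega$, and we put $\Phi_t(\pm\infty)=\pm\infty$. The main example is
\begin{equation}\label{maxflow}
\Phi_t(m)=m\vee\sup_{s\leq t}\phi(Z_s),
\end{equation}
where $\phi:E\to\RR$ is continuous. Other examples are $m+t$ and $m+\int_0^ta(Z_s)\dd s$, for bounded $a$ of any sign. When $d=1$, we also have the ordinator $m+\xi_t$ and the drawdown $(m\vee\sup_{s\le t}\xi_s)-\xi_t$. If $\Phi_t(m)$ is a monotone flow, then so is $-\Phi_t(-m)$.

Fix a probability measure $\mu$ on $E$, a Borel function $m_0:E\to\RR$ and a discount rate $q\geq0$. We write $\PP=\PP_\mu$ and $M_t=\Phi_t(m_0(Z_0))$, so that
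\begin{equation}\label{flow}
M_{s+t}=\Phi_t(\theta_s\omega,M_s).
\end{equation}

\bigskip

A {\it rule} is a randomised stopping time $\tau$ with values in $[0,\infty]$. Anything evaluated at $\tau$ is understood to contribute nothing on $\{\tau=\infty\}$. We say that $\tau$ {\it embeds} the measure
\[
\nu_\tau(B)=\EE[\e^{-q\tau};Z_\tau\in B].
\]
We call $\tau$ a {\it barrier rule} if there is a Borel function $\Gamma:E\to[-\infty,\infty]$, its {\it barrier}, such that almost surely
\begin{equation}\label{barrier}
M_t\leq\Gamma(Z_t)\ \text{ for all }t<\tau,\qquad\text{and}\qquad M_\tau\geq\Gamma(Z_\tau)\ \text{ if }\tau<\infty.
\end{equation}
Such a rule continues below the barrier and stops above it. It has a choice only on the barrier itself.

We will solve two problems. Let $\mathcal C$ be the class of Borel functions $g:E\times\RR\to[0,\infty)$ that are non-decreasing in the second variable. The first problem is
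\begin{equation}\label{OST}
\inf_{\tau:\,\nu_\tau=\nu}c_g(\tau),\qquad\text{where}\quad c_g(\tau)=\EE\left[\int_0^\tau\e^{-qt}g(Z_t,M_t)\dd t\right],\quad g\in\mathcal C.
\end{equation}
The second, which is our motivation, is
\begin{equation}\label{AYproblem}
\sup_{\tau:\,\nu_\tau=\nu}\EE\Big[\e^{-q\tau}f\Big(\sup_{s\leq\tau}\phi(Z_s)\Big)\Big],
\end{equation}
for non-decreasing $f\ge0$. If $q=0$ and $Z$ is recurrent, wasteful rules must be excluded from \eqref{AYproblem}. For Brownian motion this is done by uniform integrability, and we give a general substitute in Section \ref{tools}.

\bigskip

Without the constraint, \eqref{AYproblem} is the type of problem solved by Shepp and Shiryaev \cite{SS} and Peskir \cite{P98} for one-dimensional diffusions, and in \cite{AKP,KO} for spectrally negative L\'evy processes. \c{C}a\u{g}lar, Kyprianou and Vardar-Acar \cite{CKV} asked how far these ideas carry over to MAPs, and studied the spectrally negative case. Their article is our starting point, although we use none of its theorems. The constrained problem underlies this literature, since any running cost or terminal reward that depends only on $Z$ is accounted for by $\nu_\tau$. For diffusions, the link with Peskir's maximality principle is described in \cite{P99,O07}.

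For Brownian motion, the value of \eqref{AYproblem} is the bound of Blackwell and Dubins \cite{BD}, and it is attained by the rule of Az\'ema and Yor \cite{AY}. General initial laws and one-dimensional diffusions were treated in \cite{H98,CH}, and the opposite extreme in \cite{Per}; see the survey \cite{O04}. These results rest on the fact that a continuous path on the line leaves an interval through one of two points. Explicit embeddings of other kinds are known for some processes with jumps \cite{BL,OP}. However, we know of no earlier solution of \eqref{AYproblem} for general laws when there are two-sided jumps, regime switching or several dimensions.

Problem \eqref{OST} has been studied mostly one flow at a time. The choice $M_t=t$ gives Root's embedding \cite{Root}. It was extended to Markov processes by Rost \cite{R76}, and was described by a free boundary problem in \cite{CW} and, under duality assumptions, in \cite{GOZ}. The choice $M_t=-t$ gives Rost's reversed barrier. The choice $Z_t=t$, $M_t=\xi_t$ gives the inverse first-passage problem \cite{An,EJ,KS}. The closest general work is that of Beiglb\"ock, Cox and Huesmann \cite{BCH}, who derived the barrier form of many optimal embeddings from a path exchange principle, for Brownian motion and certain continuous Feller processes. Brownian barrier embeddings were also characterised in \cite{BH}.

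\bigskip

Two things are new here. Theorem \ref{main} gives existence, a necessary and sufficient condition for optimality, and the value, for every monotone flow over every MAP. No continuity of paths, Feller property, duality or regularity of $\nu$ is needed. Theorem \ref{AYthm} then solves \eqref{AYproblem} and identifies the extremal law of the maximum. Our exchange argument, and the use of Kellerer's theorem in it, are adapted from \cite{BCH}. The idea of verifying a threshold rule by reflecting at the threshold appears in Kruse and Strack \cite{KrS} for diffusions, and is related to the representation of Bank and El Karoui \cite{BE}.

\bigskip

We proceed as follows. Section \ref{tools} collects properties of rules and their occupation measures. Section \ref{solution} states the solution to \eqref{OST}, explains the heuristic behind it and gives the proof. Section \ref{AYsect} deals with \eqref{AYproblem} and with examples, and Section \ref{concl} concludes. One technical proof is left to the Appendix.

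\section{Rules and occupation measures}\label{tools}

Formally, a rule is a stopping time on $\bar\Omega=\Omega\times[0,1]^{\mathbb N}$, for the filtration $(\mathcal G_t,t\geq0)$ obtained by adjoining independent uniform variables to $\mathcal F_0$ and taking the usual augmentation. Property \eqref{MAP} holds at rules, as one sees by conditioning on the uniform variables, and it extends to universally measurable $F$.

Only the joint law of $(\omega,\tau)$ matters to us. It is encoded in the {\it survival process} $S_t=\PP(\tau>t\,|\,\omega)$, which is $[0,1]$-valued, non-increasing, right-continuous and adapted to the augmented filtration on $\Omega$. Conversely, any such process is the survival process of the rule $\inf\{t:S_t\leq\mathbf u\}$, where $\mathbf u$ is uniform. We may therefore adjoin fresh uniform variables whenever we wish.

Rules under $\PP_\eta$, for a $\sigma$-finite measure $\eta$, are defined in the same way. Such a rule $\rho$ has a version which is a stopping time of the uncompleted right-continuous filtration. We write $\tau+\rho\circ\theta_\tau$ for the rule that waits until $\tau$ and then applies this version with fresh uniform variables. The next lemma reverses this operation.

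\begin{lem}\label{cut}
Let $\sigma,\tau$ be rules with $\sigma\leq\tau$ on $\{\sigma<\infty\}$, and put $\eta=\nu_\sigma$. There is a rule $\rho$ such that $(\omega,\rho)$ has the same law under $\PP_\eta$ as $(\theta_\sigma\omega,\tau-\sigma)$ has under $\mathbb Q=\e^{-q\sigma}\one_{(\sigma<\infty)}\PP$.
\end{lem}

\begin{proof}
Under $\mathbb Q$, the path $\omega'=\theta_\sigma\omega$ has law $\PP_\eta$. Use a regular conditional law to define $S_t(\omega')=\mathbb Q(\tau-\sigma>t\,|\,\omega')$. The event $\{\tau>\sigma+t\}$ is in $\mathcal G_{\sigma+t}$. By \eqref{MAP}, it is conditionally independent of $\theta_t\omega'$, given the restriction of $\omega'$ to $[0,t]$. Hence $S_t$ is almost everywhere a function of this restriction, and $S$ is a survival process.
\end{proof}

Write $P_tk(z)=\e^{-qt}\EE_z[k(Z_t)]$ and $U=\int_0^\infty P_t\,\dd t$. To a rule $\tau$ we attach two measures on $E\times\RR$,
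\[
\pi_\tau(k)=\EE\left[\int_0^\tau\e^{-qt}k(Z_t,M_t)\dd t\right],\qquad\lambda_\tau(k)=\EE[\e^{-q\tau}k(Z_\tau,M_\tau)].
\]
The $E$-marginal of $\lambda_\tau$ is $\nu_\tau$. That of $\pi_\tau$ is the {\it occupation measure} $o_\tau$. We call $\tau$ {\it dissipative} if there is a Borel function $w:E\to(0,1]$ such that
\begin{equation}\label{diss}
o_\tau(w)<\infty\qquad\text{and}\qquad\varepsilon(t):=o_\tau P_t(w)=\EE\left[\int_t^{\tau+t}\e^{-qs}w(Z_s)\dd s\right]\to0\quad\text{as }t\to\infty.
\end{equation}
This is a property of $o_\tau$ alone. We call $\nu$ {\it attainable} if some dissipative rule embeds it.

\bigskip

We will use {\it Rost's theorem} \cite{R71} in the following form; see \cite{F88,Get}. Let $\mathcal U$ be the potential kernel of a Borel right process, which may be killed, and let $\eta\,\mathcal U$ be $\sigma$-finite. Then every excessive measure $\zeta\leq\eta\,\mathcal U$ equals $\eta'\mathcal U$, where $\eta'$ is the law at some randomised stopping time of the process issued from $\eta$. Moreover, a $\sigma$-finite potential $\eta'\mathcal U$ determines $\eta'$. In particular,
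\begin{equation}\label{order}
\eta'\mathcal U\leq\eta\,\mathcal U\quad\Longrightarrow\quad\eta'(h)\leq\eta(h)\ \text{ for every excessive function }h.
\end{equation}

\begin{prop}\label{prop1}
\begin{itemize}
\item[(i)] If $o_\tau$ is $\sigma$-finite, then $o_\tau$ determines $\nu_\tau$ and $\pi_\tau$ determines $\lambda_\tau$.
\item[(ii)] All dissipative rules embedding $\nu$ have the same occupation measure.
\item[(iii)] Suppose that $\mu U$ is $\sigma$-finite, as it is when $q>0$. Then every rule is dissipative, $o_\tau=\mu U-\nu_\tau U$, and $\nu$ is attainable if and only if $\nu U\leq\mu U$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $Q_tk(z,m)=\e^{-qt}\EE_z[k(Z_t,\Phi_t(m))]$. Split the interval $[0,\tau+t]$ once at $\tau$ and once at $t$. With \eqref{MAP} and \eqref{flow}, this gives, for $k\ge0$,
\[
\pi_\tau(k)+\EE\left[\int_\tau^{\tau+t}\e^{-qs}k(Z_s,M_s)\dd s\right]=\EE\left[\int_0^t\e^{-qs}k(Z_s,M_s)\dd s\right]+\pi_\tau(Q_tk).
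\]
As $\pi_\tau$ is $\sigma$-finite, it determines the finite measure given by the second term. Take $k$ bounded and continuous, divide this term by $t$ and let $t\downarrow0$. The limit is $\lambda_\tau(k)$. For functions of $z$ alone, the identity reads
\begin{equation}\label{balance}
o_\tau+\int_0^t\nu_\tau P_s\,\dd s=\int_0^t\mu P_s\,\dd s+o_\tau P_t,
\end{equation}
and the same argument recovers $\nu_\tau$ from $o_\tau$.

(ii) Let $\tau$ satisfy \eqref{diss} and let $\nu_\sigma=\nu_\tau=\nu$. For $0\leq k\leq w$, two uses of \eqref{balance} give
\[
o_\tau(k)-\varepsilon(t)\leq\int_0^t(\mu-\nu)P_s(k)\dd s\leq o_\sigma(k).
\]
Hence $o_\tau\leq o_\sigma$. If $\sigma$ is dissipative too, we can swap the roles.

(iii) By \eqref{MAP}, $o_\tau+\nu_\tau U=\mu U$. Choose $w$ with $\mu U(w)<\infty$. Then $\varepsilon(t)\leq\int_t^\infty\mu P_s(w)\dd s\to0$. The last claim is Rost's theorem.
\end{proof}

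\begin{rem}\rm
The usual recurrent cases with $q=0$ are covered as well. If $Z$ is a non-zero L\'evy process, then $P_tw\to0$ pointwise for $w$ vanishing at infinity, so every rule with finite mean is dissipative. If $Z$ is a linear Brownian motion and $(Z_{t\wedge\tau},t\geq0)$ is uniformly integrable, then Tanaka's formula shows that $o_\tau$ has the density $z\mapsto\int|x-z|(\nu_\tau-\mu)(\dd x)$. This is bounded and vanishes at infinity, so \eqref{diss} holds for any integrable $w$.
\end{rem}

The last tool is a section theorem in which the law of the stopped position is controlled. It is what lets us handle singular $\nu$. Its proof can be found in the Appendix.

\begin{thm}\label{section}
Let $O\subseteq[0,\infty)\times\bar\Omega$ be optional and let $\beta$ be a finite measure on $E$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a Borel set $D$ carrying $\beta$ such that, almost surely, $Z_t\notin D$ at all times $t$ in $O$.
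\item[(b)] There is a rule $\sigma$ with $\PP(\sigma<\infty)>0$, which lies in $O$ almost surely on $\{\sigma<\infty\}$, and for which $\nu_\sigma\leq\beta$.
\end{itemize}
\end{thm}

\section{Solution of the optimal stopping problem}\label{solution}

Let $\mathcal H$ be the class of universally measurable $\{0,1\}$-valued processes $H$ on $\Omega$ that vanish after some deterministic time, are such that $H_t$ depends only on the path up to time $t$, and satisfy
\[
H_{s+t}\leq H_t\circ\theta_s,\qquad s,t\geq0.
\]
These are the stopping rules of the reversed path. Reading the path backwards from its end point, $H_t=1$ means that we have gone back $t$ units of time without stopping.

\begin{thm}\label{main}
Let $\Phi$ be any monotone flow and let $\nu$ be attainable.
\begin{itemize}
\item[(i)] There is a dissipative barrier rule that embeds $\nu$.
\item[(ii)] A rule embedding $\nu$ solves \eqref{OST} for all $g\in\mathcal C$ simultaneously if and only if it is a dissipative barrier rule.
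\item[(iii)] All these rules have the same measures $\pi_\tau=\pi$ and $\lambda_\tau=\lambda$. For Borel $B\subseteq E$ and $m\in\RR$, the value $\pi(B\times(m,\infty))$ equals
\begin{equation}\label{value}
\sup_{H\in\mathcal H}\left\{\EE_\mu\left[\int_0^\infty\e^{-qt}H_t\one_{(Z_t\in B,\,M_t>m)}\dd t\right]-\EE_\nu\left[\int_0^\infty\e^{-qt}H_t\one_{(Z_t\in B)}\dd t\right]\right\}.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}\rm
When $q>0$ or $Z$ is transient, the word `dissipative' can be deleted, and the theorem applies to every law that can be embedded at all. In the recurrent case some hypothesis is needed. Let $Z$ be a Brownian motion from $0$, let $M$ be its maximum, and let $\tau<\infty$ be a barrier rule. Then $\Gamma(z_0)<\infty$ for some $z_0$. Once $Z$ has reached a level above $\Gamma(z_0)\vee z_0\vee0$, the rule must stop no later than the next visit to $z_0$. By optional sampling, $\EE[Z_\tau^+]<\infty$. So a law whose positive part has infinite mean has no barrier embedding.

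Formula \eqref{value} is an unconstrained optimal stopping problem in reversed time. It extends the representations found in \cite{CW,GOZ} for Root's embedding and in \cite{EJ} for the inverse first-passage problem.
\end{rem}

\subsection{The exchange heuristic}

Suppose that a rule stops one path at a state $z$ with a low value of $M$, while it lets another path pass through $z$ with a high value of $M$. The future of the MAP depends only on $z$. We can therefore stop the second path and give its future to the first. This does not change the law of the stopped modulator. Since the flow preserves order, it lowers $M$ along the whole transferred piece, and so it lowers every cost in $\mathcal C$. An optimal rule should leave no room for such an exchange, and this suggests \eqref{barrier}.

For the converse, imagine that $M$ is pushed back to the barrier whenever it tries to cross it. A barrier rule stops when the pushed process is on the barrier. From then on, the cost of the pushed process depends only on the stopped modulator. This remaining cost will serve as a Lagrange multiplier for the constraint.

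\subsection{Verification of optimality}

We begin with the converse. Given a Borel function $\Gamma$, define
\[
N_t=\inf_{0\leq s\leq t}\Phi_{t-s}(\theta_s\omega,\Gamma(Z_s)),\qquad t\geq0.
\]
The pushed process is $M\wedge N$. The sets $\{(t,\omega):N_t<a\}$ are projections of Borel sets, so $N$ is universally measurable. Restricting the range of the infimum shows that
\begin{equation}\label{hered}
N_{s+t}\leq N_t\circ\theta_s.
\end{equation}
For bounded $g\in\mathcal C$, extended to $m=\pm\infty$ by its limits, and for $T<\infty$, put
\[
\psi_T(z)=\EE_z\left[\int_0^T\e^{-qt}g(Z_t,N_t)\dd t\right],\qquad I_T=\EE\left[\int_0^T\e^{-qt}g(Z_t,M_t\wedge N_t)\dd t\right].
\]

\begin{lem}\label{verify}
Let $\tau$ satisfy \eqref{barrier} and \eqref{diss}. Suppose that $g\in\mathcal C$ and $g(z,m)\leq nw(z)$ for a constant $n$. Then, for every rule $\sigma$,
\begin{equation}\label{sandwich}
c_g(\tau)+\nu_\tau(\psi_T)-n\varepsilon(T)\ \leq\ I_T\ \leq\ c_g(\sigma)+\nu_\sigma(\psi_T).
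\end{equation}
Consequently, $c_g(\tau)\leq c_g(\sigma)$ for all $g\in\mathcal C$ and all $\sigma$ with $\nu_\sigma=\nu_\tau$.
\end{lem}

\begin{proof}
Bound $M\wedge N$ by $M$ before time $\sigma$, and by $N_t\circ\theta_\sigma$ at time $\sigma+t$, using \eqref{hered}. By \eqref{MAP},
\begin{equation}\label{upper}
I_T\leq\EE\left[\int_0^{\sigma+T}\e^{-qt}g(Z_t,M_t\wedge N_t)\dd t\right]\leq c_g(\sigma)+\nu_\sigma(\psi_T).
\end{equation}

We claim that the second inequality is an equality when $\sigma=\tau$. If $s<\tau$ and $s\leq t$, then \eqref{barrier} and \eqref{flow} give
\[
\Phi_{t-s}(\theta_s\omega,\Gamma(Z_s))\geq\Phi_{t-s}(\theta_s\omega,M_s)=M_t.
\]
So times $s<\tau$ play no part in $M_t\wedge N_t$. It follows that $M_t\wedge N_t=M_t$ for $t<\tau$, and that $M_{\tau+t}\wedge N_{\tau+t}=M_{\tau+t}\wedge(N_t\circ\theta_\tau)$ on $\{\tau<\infty\}$. Moreover,
\[
M_{\tau+t}=\Phi_t(\theta_\tau\omega,M_\tau)\geq\Phi_t(\theta_\tau\omega,\Gamma(Z_\tau))\geq N_t\circ\theta_\tau.
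\]
This proves the claim.

For $\sigma=\tau$, the middle term of \eqref{upper} exceeds $I_T$ by at most $n\varepsilon(T)$, thanks to \eqref{diss}. This gives \eqref{sandwich}. If $\nu_\sigma=\nu_\tau$, we cancel the finite terms involving $\psi_T$ and let $T\to\infty$. A general $g\in\mathcal C$ is the increasing limit of the functions $g\wedge nw\in\mathcal C$.
\end{proof}

To produce a barrier rule we need two more lemmas. Fix a dissipative rule embedding $\nu$, with occupation measure $o$, and with $w$ and $\varepsilon$ as in \eqref{diss}. By Proposition \ref{prop1}, the set
\[
\mathcal T=\{\tau:o_\tau=o\}
\]
consists of exactly the dissipative rules that embed $\nu$. Choose a strictly increasing function $\chi:\RR\to(0,1)$, and write $g_0(z,m)=w(z)\chi(m)$ and $c=c_{g_0}$. The first lemma is a form of the compactness of randomised stopping times \cite{BC}.

\begin{lem}\label{compact}
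The function $c$ attains its infimum over $\mathcal T$.
\end{lem}

\begin{proof}
The survival processes form a bounded convex subset of $L^2(\e^{-t}\dd t\otimes\PP)$. This subset is closed. Indeed, if $S^n$ converges almost everywhere, then the right-continuous regularisation of $\limsup_nS^n_t$ is a survival process equal to the limit almost everywhere. The subset is therefore weakly compact. Thus there is a minimising sequence in $\mathcal T$ whose survival processes $S^n$ converge weakly to the survival process $S$ of a rule $\tau$.

Let $Y$ be a measurable process on $\Omega$ with $0\leq Y_t\leq w(Z_t)$. For each finite $T$, weak convergence gives $\EE[\int_0^T\e^{-qt}S^n_tY_t\dd t]\to\EE[\int_0^T\e^{-qt}S_tY_t\dd t]$. By \eqref{diss}, we also have $\EE[\int_T^\infty\e^{-qt}S^n_tY_t\dd t]\leq\varepsilon(T)$ for all $n$. So the convergence also holds for $T=\infty$. The choices $Y_t=w(Z_t)\one_B(Z_t)$ show that $\tau\in\mathcal T$, and the choice $Y_t=g_0(Z_t,M_t)$ shows that $\tau$ is a minimiser.
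\end{proof}

\begin{lem}\label{exchange}
Every minimiser $\tau$ of $c$ over $\mathcal T$ is a barrier rule.
\end{lem}

\begin{proof}
Fix a rational number $r$. We apply Theorem \ref{section} to
\[
O=\{t<\tau,\ M_t>r\}\qquad\text{and}\qquad\beta(B)=\EE[\e^{-q\tau};Z_\tau\in B,\,M_\tau<r].
\]
Suppose that alternative (b) holds for a rule $\sigma$. Then $\eta=\nu_\sigma$ is non-zero and has a density $p\leq1$ with respect to $\beta$. Let $\rho$ be given by Lemma \ref{cut}. Since $\sigma<\tau$ on $\{\sigma<\infty\}$, we have $\rho>0$, $\PP_\eta$-almost everywhere. With a fresh uniform variable $\mathbf u$, put
\[
A=\{\tau<\infty,\ M_\tau<r,\ \mathbf u\leq p(Z_\tau)\},
\]
so that $\EE[\e^{-q\tau};Z_\tau\in\cdot\,,A]=\eta$. Let $\tau_1=\tau\wedge\sigma$. Let $\tau_2=\tau+\rho\circ\theta_\tau$ on $A$, and $\tau_2=\tau$ otherwise.

If $o'$ is the occupation measure of $\rho$ under $\PP_\eta$, then $o_{\tau_1}+o'=o$ and $o_{\tau_2}=o+o'$. The rule that chooses between $\tau_1$ and $\tau_2$ by a fair coin is therefore in $\mathcal T$. By minimality,
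\begin{equation}\label{ex1}
c(\tau)-c(\tau_1)\leq c(\tau_2)-c(\tau),
\end{equation}
where all terms are at most $2o(w)<\infty$.

On the other hand, $M_\sigma>r$ on $\{\sigma<\infty\}$ and $M_\tau<r$ on $A$. By \eqref{flow}, on these respective events,
\[
M_{\sigma+t}\geq\Phi_t(\theta_\sigma\omega,r)\qquad\text{and}\qquad M_{\tau+t}\leq\Phi_t(\theta_\tau\omega,r).
\]
Lemma \ref{cut} and \eqref{MAP} now give
\begin{equation}\label{ex2}
c(\tau)-c(\tau_1)\ \geq\ \EE_\eta\left[\int_0^\rho\e^{-qt}g_0(Z_t,\Phi_t(r))\dd t\right]\ \geq\ c(\tau_2)-c(\tau).
\end{equation}
By \eqref{ex1}, both inequalities in \eqref{ex2} are equalities. As $g_0$ is strictly increasing in $m$, the first equality forces $M_{\sigma+t}=\Phi_t(\theta_\sigma\omega,r)$ for almost every $t<\tau-\sigma$, almost surely on $\{\sigma<\infty\}$. Letting $t\downarrow0$, we get $\Phi_0(\theta_\sigma\omega,r)=M_\sigma>r$. That is, $\Phi_0(r)>r$, $\PP_\eta$-almost everywhere. In the same way, the second equality forces $\Phi_0(r)<r$, $\PP_\eta$-almost everywhere. This is a contradiction.

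\bigskip

Hence alternative (a) holds for every rational $r$, with a set $D_r$, say. Define
\[
\Gamma(z)=\inf\{r\text{ rational}:z\in D_r\}.
\]
Outside a single null set, the following two statements hold for all rational $r$. If $t<\tau$ and $Z_t\in D_r$, then $M_t\leq r$. If $\tau<\infty$ and $M_\tau<r$, then $Z_\tau\in D_r$. These give the two halves of \eqref{barrier}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Lemmas \ref{compact} and \ref{exchange} provide a barrier rule $\tau^*\in\mathcal T$, which proves (i).

By Lemma \ref{verify}, every dissipative barrier rule embedding $\nu$ is optimal for all $g\in\mathcal C$. Conversely, if $\tau$ is optimal for all $g$, then $c_g(\tau)=c_g(\tau^*)$ for all $g$. The choices $g(z,m)=\one_B(z)$ show that $\tau\in\mathcal T$. The choice $g=g_0$ and Lemma \ref{exchange} show that $\tau$ is a barrier rule. This proves (ii).

Indicators of the sets $B\times(m,\infty)$ belong to $\mathcal C$, and these sets determine $\pi_\tau$. So all optimal rules have the same $\pi_\tau$ and, by Proposition \ref{prop1}, the same $\lambda_\tau$.

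It remains to prove \eqref{value}. Given $H\in\mathcal H$, split the first integral at $\tau^*$. Use $H_t\leq1$ before this time and $H_{\tau^*+t}\leq H_t\circ\theta_{\tau^*}$ after it. By \eqref{MAP}, the expression in braces is at most $\pi(B\times(m,\infty))$. For the other direction, build $N$ from the barrier of $\tau^*$ and take
\[
H_t=\one_{(t\leq T,\ N_t>m,\ w(Z_t)\geq1/n)},
\]
which is in $\mathcal H$ by \eqref{hered}. Let $g$ be the indicator of $(B\cap\{w\geq1/n\})\times(m,\infty)$. The expression in braces is then $I_T-\nu(\psi_T)$, which is at least $c_g(\tau^*)-n\varepsilon(T)$ by \eqref{sandwich}. Let $T\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{rem}\label{find}\rm
The barrier can be read off from $\lambda$. Write $\lambda(\dd z,\dd m)=\nu(\dd z)\lambda_z(\dd m)$. Call a Borel function $\gamma$ a {\it candidate} if, for $\nu$-almost every $z$, the value $\gamma(z)$ is the left end point of the support of $\lambda_z$. Put
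\[
\tau_\gamma=\inf\{t\geq0:M_t>\gamma(Z_t)\}.
\]
Candidates are closed under countable suprema and $\tau_\gamma$ increases with $\gamma$, so some candidate $\gamma$ minimises $\EE[\e^{-\tau_\gamma}]$. This $\gamma$ is a barrier for every optimal rule $\tau$. Indeed, $M_\tau\geq\gamma(Z_\tau)$ by definition. Also, if $\Gamma$ is a barrier for $\tau$, then $\Gamma\leq\gamma$ $\nu$-almost everywhere, so $\gamma\vee\Gamma$ is a candidate and $\tau_\gamma=\tau_{\gamma\vee\Gamma}\geq\tau$ almost surely. When $\nu$ is purely atomic, one simply sets $\gamma=+\infty$ off the atoms.
\end{rem}

\begin{rem}\rm
Suppose that $q>0$ and $g$ is bounded. Taking $w=1$ and $T\to\infty$ in \eqref{sandwich}, we see that a barrier rule minimises $c_g(\tau)+\EE[\e^{-q\tau}\psi_\infty(Z_\tau)]$ over {\it all} rules. Every attainable law is therefore the stopped law in an unconstrained problem with an explicit terminal cost. For Brownian motion, a design question of this kind was posed and solved in \cite{P99}.
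\end{rem}

Randomisation on the barrier cannot always be avoided, as one sees by taking $Z$ and $M$ deterministic. We close this section with a condition which limits it.

\begin{prop}\label{ties}
Suppose that, for a dense set of times $t$, the conditional law of $M_t$ given $Z_t$ is almost surely free of atoms. Let $\tau$ be a barrier rule with barrier $\Gamma$. If $\Phi$ is strictly increasing in $m$, then $\tau=\tau_\Gamma$ almost surely on $\{\tau>0\}$. If $\Phi$ is given by \eqref{maxflow}, then $\tau=\tau_\Gamma$ almost surely on the event that $M_s=M_\tau$ for some $s<\tau$.
\end{prop}

\begin{proof}
We always have $\tau\leq\tau_\Gamma$. For $a<b$ in a countable dense set of such times, let
\[
L_{a,b}=\sup\{m:\Phi_{t-a}(\theta_a\omega,m)\leq\Gamma(Z_t)\text{ for all }t\in[a,b]\}.
\]
This is a universally measurable function of $\theta_a\omega$, so it is conditionally independent of $M_a$ given $Z_a$. Hence $M_a\neq L_{a,b}$ almost surely. On $\{a<\tau<b<\tau_\Gamma\}$ we have $M_a\leq L_{a,b}$, so we can pick $m\in(M_a,L_{a,b})$. Then
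\[
M_\tau=\Phi_{\tau-a}(\theta_a\omega,M_a)\leq\Phi_{\tau-a}(\theta_a\omega,m)\leq\Gamma(Z_\tau)\leq M_\tau.
\]
This is impossible for a strictly increasing flow. For \eqref{maxflow}, it implies $M_a<m\leq M_\tau$. Since $a$ can be taken arbitrarily close to $\tau$, both claims follow.
\end{proof}

For example, let $(X,J)$ be a MAP with a finite modulator and $X_0=0$, such that $X_t$ has no atoms for $t>0$. Take $q=0$, $Z_t=(t,J_t)$ and $M_t=X_t$. We find that any joint law of $(\tau,J_\tau)$ that is produced by a rule $\tau>0$ is also produced by a first passage time $\inf\{t\geq0:X_t>\Gamma(t,J_t)\}$.

\section{Az\'ema--Yor optimal stopping problem}\label{AYsect}

We now turn to \eqref{AYproblem}, with the supremum taken over dissipative rules. We use the flow \eqref{maxflow} with $m_0=\phi$, so that $M_t=\sup_{s\leq t}\phi(Z_s)$. For $u\in\RR$, let
\[
T_u=\inf\{t\geq0:\phi(Z_t)>u\},\qquad U_u(z,B)=\EE_z\left[\int_0^{T_u}\e^{-qt}\one_B(Z_t)\dd t\right].
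\]
By the {\it killed process} we mean $Z$ killed at $T_u$ and at rate $q$. It is a Borel right process on $E_u=\{z:\PP_z(T_u>0)=1\}$, with potential kernel $U_u$. We assume that it is transient, that is,
\begin{equation}\label{trans}
\text{for each }u\text{ there is a function }k>0\text{ such that }U_uk\text{ is bounded.}
\end{equation}
This holds if $q>0$ or if $Z$ is transient. It also holds if $\PP_z(T_u<\infty)>0$ for all $z$ and $u$, since we may then take $k(z)=\EE_z[\e^{-T_u}]$.

For a rule $\tau$, define the measure
\[
y^\tau_u(B)=\EE[\e^{-q\tau};Z_\tau\in B,\,\tau<T_u],
\]
which is carried by $E_u$. By right-continuity, on $\{\tau<\infty\}$,
\begin{equation}\label{incl}
\{M_\tau<u\}\subseteq\{\tau<T_u\}\subseteq\{M_\tau\leq u\}.
\end{equation}
Hence the measures $y^\tau_u$, $u\in\RR$, determine $\lambda_\tau$.

\begin{thm}\label{AYthm}
Assume \eqref{trans}. Let $\nu$ be attainable, let $\mathcal T$ be the set of dissipative rules that embed it, and let $o$ be their occupation measure. Then $\mathcal T$ contains a barrier rule, and any barrier rule $\tau^*\in\mathcal T$ has the following properties.
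\begin{itemize}
\item[(i)] For each $u$, put $y_u=y_u^{\tau^*}$. Then $y_uU_u$ is the smallest excessive measure $\zeta$ of the killed process such that $\zeta+o\geq\mu U_u$. The total mass of $y_u$ is
\begin{equation}\label{C}
C(u)=\min\{y(E):y\text{ a finite measure},\ yU_u+o\geq\mu U_u\}.
\end{equation}
If $q>0$, then $y_u$ is the only minimiser.
\item[(ii)] For every $\tau\in\mathcal T$ and every non-decreasing $f\geq0$,
\[
\EE[\e^{-q\tau}f(M_\tau)]\ \leq\ \EE[\e^{-q\tau^*}f(M_{\tau^*})]=\int_\RR f(u)\,\dd C(u).
\]
\item[(iii)] For every $\tau\in\mathcal T$, $u\in\RR$ and Borel set $B$,
\[
\EE[\e^{-qT_u};T_u\leq\tau,\,Z_{T_u}\in B]\ \leq\ \EE[\e^{-qT_u};T_u\leq\tau^*,\,Z_{T_u}\in B].
\]
\end{itemize}
The set $\mathcal T$ also contains a barrier rule for the process $-M$. With this rule in place of $\tau^*$, the inequalities in (ii) and (iii) are reversed.
\end{thm}

By (i) and Remark \ref{find}, the barrier is found by solving one obstacle problem on $E$ for each level $u$, and these problems are not coupled. The proof needs one further lemma.

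\begin{lem}\label{extend}
If $\sigma$ is a rule with $o_\sigma\leq o$, then there is a rule $\tau\in\mathcal T$ with $\tau\geq\sigma$.
\end{lem}

\begin{proof}
Put $R=\int_0^\infty\e^{-t}P_t\,\dd t$, $\eta=\nu_\sigma$ and $o'=o-o_\sigma$. Integrating \eqref{balance} against $\e^{-t}\dd t$ gives
\[
o+\nu R=\mu R+oR\qquad\text{and}\qquad o_\sigma+\eta R=\mu R+o_\sigma R.
\]
Every term integrates $w$, so we may subtract to get $o'+\nu R=(\eta+o')R$. Apply Rost's theorem to $Z$ killed at rate $q+1$. It yields a rule $\rho$ such that
\begin{equation}\label{K}
(\eta+o')K=o',\qquad\text{where}\quad K(z,B)=\EE_z\left[\int_0^\rho\e^{-(q+1)t}\one_B(Z_t)\dd t\right]\leq R(z,B).
\end{equation}

Define $\tau$ as follows. From time $\sigma$ onwards, follow $\rho$. At each arrival of an independent unit rate Poisson process, if we have not yet stopped, begin $\rho$ afresh from the current state. The $n$-th run starts with discounted law $\eta K^{n-1}$ and has occupation measure $\eta K^n$. Thus $o_\tau=o_\sigma+\sum_{n\geq1}\eta K^n$.

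Iterating \eqref{K} gives $o'=\sum_{j=1}^n\eta K^j+o'K^n$. By \eqref{balance} we have $\varepsilon(t)\leq o(w)+t$. Since $\varepsilon(t)\to0$, the function $\varepsilon$ is bounded, and so
\[
o'K^n(w)\leq oR^n(w)=\int_0^\infty\varepsilon(t)\frac{t^{n-1}\e^{-t}}{(n-1)!}\,\dd t\to0.
\]
Hence $o_\tau=o_\sigma+o'=o$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{AYthm})]
The existence of $\tau^*$ is Theorem \ref{main} (i). For any rule $\tau$, property \eqref{MAP} gives
\begin{equation}\label{split}
o_{\tau\wedge T_u}+y^\tau_uU_u=\mu U_u,
\end{equation}
and these measures are $\sigma$-finite by \eqref{trans}. The time sets $\{t:t<T_u\}$ and $\{t:M_t\leq u\}$ differ by at most one point. Hence, for $\tau\in\mathcal T$ and $o(B)<\infty$,
\[
o_{\tau\wedge T_u}(B)=\pi_\tau(B\times(-\infty,u])=o(B)-\pi_\tau(B\times(u,\infty)).
\]
By Theorem \ref{main} (ii) and \eqref{split},
\begin{equation}\label{best}
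o_{\tau\wedge T_u}\leq o_{\tau^*\wedge T_u}\qquad\text{and}\qquad y_uU_u\leq y_u^\tau U_u,\qquad\tau\in\mathcal T.
\end{equation}

(i) By \eqref{split}, $y_uU_u+o\geq\mu U_u$. Let $\zeta$ be any excessive measure with $\zeta+o\geq\mu U_u$. Then $\zeta\wedge\mu U_u$ is excessive too. Rost's theorem for the killed process gives a rule $\sigma\leq T_u$ with $y^\sigma_uU_u=\zeta\wedge\mu U_u$. By \eqref{split},
\[
o_\sigma=(\mu U_u-\zeta)^+\leq o.
\]
Lemma \ref{extend} extends $\sigma$ to some $\tau\in\mathcal T$, and then $\sigma\leq\tau\wedge T_u$. By \eqref{best}, $o_\sigma\leq o_{\tau^*\wedge T_u}$. Using \eqref{split} again, we get $y_uU_u\leq y_u^\sigma U_u\leq\zeta$.

In particular, $y_uU_u\leq yU_u$ for every $y$ allowed in \eqref{C}. By Rost's theorem, $y_u$ is obtained by stopping the killed process issued from the restriction of $y$ to $E_u$. Hence $y_u(E)\leq y(E)$. If $q>0$, equality requires that $y$ is carried by $E_u$ and that stopping is immediate, so that $y=y_u$.

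\bigskip

(ii) By \eqref{best} and \eqref{order} with $h=1$, we have $C(u)\leq y^\tau_u(E)$ for all $u$. Taking right limits in $u$ and using \eqref{incl}, we get
\[
\EE[\e^{-q\tau^*};M_{\tau^*}\leq u]=C(u+)\leq\EE[\e^{-q\tau};M_\tau\leq u].
\]
Both discounted laws have total mass $\nu(E)$, and (ii) follows.

\bigskip

(iii) The function $h(z)=\EE_z[\e^{-qT_u};Z_{T_u}\in B]$ is excessive for the killed process. By \eqref{MAP}, the left-hand side in (iii) is $\mu(h)-y_u^\tau(h)$. Now apply \eqref{best} and \eqref{order}.

\bigskip

Finally, apply Theorem \ref{main} to the flow $-\Phi_t(-m)$ with $m_0=-\phi$, which generates $-M$. The costs $g(z,m)=\one_B(z)\one_{(m\geq-u)}$ show that its barrier rule minimises $o_{\tau\wedge T_u}$ over $\mathcal T$. This reverses \eqref{best}, and with it the inequalities in (ii) and (iii).
\end{proof}

We end with three examples. The first is a check against the classical result. Let $Z$ be a linear Brownian motion from $0$, and let $q=0$, $\phi(z)=z$ and $u>0$. Take $\nu$ centred and write $b(z)=\int(x-z)^+\nu(\dd x)$. For $x,z<u$ we have $U_u(x,\dd z)=2(u-x\vee z)\dd z$, and $\mu U_u-o$ has the concave density $2(u-z-b(z))$. Its smallest non-negative concave majorant on $(-\infty,u)$ is found by drawing the tangent from $(u,0)$, and $2C(u)$ is the absolute slope of this tangent. Thus
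\[
1-C(u)=\inf_{z<u}\frac{b(z)}{u-z},
\]
which is the Blackwell--Dubins bound. So Theorem \ref{AYthm} (i) is the general form of the tangent construction of \cite{ChW,H98}.

\bigskip

Next, let $Z$ be a Brownian motion from $0$ in $\RR^n$, $n\geq3$, and let $q=0$ and $\phi(z)=|z|$. Write $v(z)=\int|z-x|^{2-n}\nu(\dd x)$. Then $\nu$ is attainable if and only if $v(z)\leq|z|^{2-n}$, and no symmetry is needed. In the ball of radius $u$, the density of $\mu U_u-o$ is a constant multiple of $v-u^{2-n}$. Normalise the Green function of the ball to have the singularity $|z-x|^{2-n}$. Then $y_u$ is the measure whose Green potential is the smallest non-negative superharmonic majorant of $v-u^{2-n}$ in the ball. The largest probability with which an embedding of $\nu$ can reach distance $u$ is $1-y_u(\RR^n)$.

\bigskip

Finally, let $Z=(X,J)$ be a spectrally negative MAP as in \cite{CKV}, issued from $(0,i)$. Take $q>0$ and $\phi(x,j)=x$, so that $M=\overline X$. Let $\W^{(q)}$ be the scale matrix \cite{KP,IP}, and define $\bLambda$ by $\EE_{(0,i)}[\e^{-qT_u};J_{T_u}=j]=[\e^{u\bLambda}]_{i,j}$, $u\ge0$. By \cite{Iv}, the kernel $U_u$ has the matrix density
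\[
\G_u(x,z)=\e^{(u-x)\bLambda}\W^{(q)}(u-z)-\W^{(q)}(x-z),\qquad x,z<u.
\]
Its increasing limit $\G_\infty$ is the density of $U$. Suppose that $\nu=\sum_k\nu_k\delta_{(x_k,j_k)}$ is attainable and has finitely many atoms. Then $o$ has the density
\[
o_j(z)=[\G_\infty(0,z)]_{i,j}-\sum_k\nu_k[\G_\infty(x_k,z)]_{j_k,j}.
\]
As $y_u\leq\nu$, formula \eqref{C} becomes a linear programme in finitely many unknowns $a_k\geq0$, one for each $x_k<u$. For $u>0$, we minimise $\sum_ka_k$ subject to
\[
\sum_ka_k[\G_u(x_k,z)]_{j_k,j}\geq[\G_u(0,z)]_{i,j}-o_j(z)\qquad\text{for all }j\text{ and almost every }z<u.
\]
Let $(a_k(u))$ be the solution and put $u_k=\inf\{u>0\vee x_k:a_k(u)>0\}$. By Remark \ref{find}, the optimal rule stops only at the atoms. At a visit to $(x_k,j_k)$, it stops if $\overline X>u_k$ and continues if $\overline X<u_k$.

In the other direction, any drawdown rule $\inf\{t:\overline X_t-X_t>\ell_{J_t}\}$ satisfies \eqref{barrier} with $\Gamma(x,j)=x+\ell_j$. It is therefore extremal for its own law. When all the thresholds equal $\ell>0$, its first passage matrix is known from \cite{IP}. By Theorem \ref{AYthm} (iii), every rule $\tau$ with the same discounted law obeys the sharp bound
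\[
\EE_{(0,i)}[\e^{-qT_u};T_u\leq\tau,\,J_{T_u}=j]\leq\Big[\exp\big(-u\,\W^{(q)\prime}(\ell+)\,\W^{(q)}(\ell)^{-1}\big)\Big]_{i,j},\qquad u>0.
\]

\section{Conclusion}\label{concl}

The optimality of Az\'ema--Yor rules comes from two facts: the state is Markov, and the running maximum evolves by maps that preserve order. One-sided jumps and scale matrices help in computing the answer, but they are not needed for it. Any criterion which depends arbitrarily on $\nu_\tau$, and increases with the discounted law of the maximum, can be optimised over barrier rules. For instance, when $q>0$ and the gain $f$ is a non-decreasing function of $\overline X$ alone, the value of the problem in \cite{CKV}, started on the diagonal, is
\[
\sup_{\nu:\ \nu U\leq\mu U}\ \int_\RR f(u)\,\dd C(u),
\]
with $C$ given by \eqref{C}. This remains true when the MAP has jumps of both signs.

\bigskip

Some matters are left open. We do not treat gains that depend on the state of the modulator at the last maximum, which \cite{CKV} allows. The undiscounted positive recurrent case falls outside \eqref{diss}. Finally, when Proposition \ref{ties} does not apply, we prove that a suitable randomisation on the barrier exists and we determine the resulting law, but we do not describe the randomisation itself.

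\section*{Appendix: Proof of Theorem \ref{section}}

We use the following consequence of Kellerer's duality theorem \cite{Kel}; see also \cite{HS}. Let two Polish spaces $S_1,S_2$ carry probability measures, and let $\mathcal R\subseteq S_1\times S_2$ be analytic. If $\mathcal R$ is null for every coupling of the two measures, then
\[
\mathcal R\subseteq(A_1\times S_2)\cup(S_1\times A_2)
\]
for some Borel null sets $A_1$ and $A_2$.

\bigskip

If $\beta=0$, then (a) holds with $D=\emptyset$, so suppose that $\beta\neq0$. After a change on an evanescent set, we may assume that $O$ is a Borel subset of $[0,\infty)\times\bar\Omega$. The set
\[
\mathcal R=\{(\bar\omega,Z_t(\bar\omega)):(t,\bar\omega)\in O\}\subseteq\bar\Omega\times E
\]
is then analytic. If it is null for every coupling of $\PP$ and $\beta/\beta(E)$, then (a) holds with $D=E\setminus A_2$.

Otherwise, restrict a coupling which charges $\mathcal R$ to this set, and multiply it by $\beta(E)\wedge1$. We obtain a non-zero measure carried by $\mathcal R$, whose marginals are at most $\PP$ and $\beta$. By the Jankov--von Neumann selection theorem, there is a universally measurable function $t(\bar\omega,z)$ on $\mathcal R$ such that $(t(\bar\omega,z),\bar\omega)\in O$ and $Z_{t(\bar\omega,z)}(\bar\omega)=z$. Let $\kappa$ be the image of our measure under $(\bar\omega,z)\mapsto(t(\bar\omega,z),\bar\omega)$. Then $\kappa$ is non-zero, is carried by $O$, charges no evanescent set, and satisfies $\kappa(Z_t\in B)\leq\beta(B)$ for all Borel $B$.

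\bigskip

A finite measure that charges no evanescent set is generated by an increasing process, and we may take the dual optional projection of that process; see \cite[VI.65 and VI.73]{DM}. This gives an adapted, right-continuous, non-decreasing process $L$, with $L_{0-}=0$, such that
\[
\EE\left[\int_{[0,\infty)}Y_t\,\dd L_t\right]=\kappa(Y)\qquad\text{for all optional }Y\geq0.
\]
With a fresh uniform variable $\mathbf u$, put $\sigma=\inf\{t:L_t\geq\mathbf u\}$. Given $\bar\omega$, the law of $\sigma$ on $[0,\infty)$ is $\dd(L\wedge1)$, which is at most $\dd L$. Hence
\[
\EE[Y_\sigma;\sigma<\infty]\leq\kappa(Y)\qquad\text{for all optional }Y\geq0.
\]
Taking $Y$ to be the indicator of the complement of $O$ shows that $\sigma$ lies in $O$ almost surely on $\{\sigma<\infty\}$. Taking $Y_t=\one_B(Z_t)$ shows that $\nu_\sigma\leq\beta$. Finally, $\PP(\sigma<\infty)=\EE[L_\infty\wedge1]>0$, because $\kappa\neq0$. Thus (b) holds. \qed

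\end{document}
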